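\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kZ}{\mathcal{Z}}
\newcommand{\kU}{\mathcal{U}}
\newcommand{\kT}{\mathcal{T}}
\newcommand{\kD}{\mathcal{D}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Ising model on random planar maps in an arbitrary field]{Ising model on random planar maps in an arbitrary magnetic field: A short proof of the critical behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tokka's asymptotic formula for the partition function of the Ising model on tetravalent planar maps, and we extend it from weak to arbitrary magnetic fields. The proof needs no computer algebra. It rests on a minimum modulus inequality for a single rational function, which is elementary in zero field and is preserved when a field is added. The spontaneous magnetization, the susceptibility and the exponents $\alpha=-1$, $\beta=\frac12$, $\gamma=2$, $\delta=5$ follow.
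\end{abstract}

\maketitle

\section{Introduction}

The Ising model of ferromagnetism \cite{Ising} was solved on the square lattice by Onsager \cite{Onsager}, in the absence of a magnetic field. When the lattice is replaced by a random planar map, as in two-dimensional quantum gravity, an exact solution is available even with a field. It was found with matrix integrals by Kazakov \cite{Kazakov} and by Boulatov and Kazakov \cite{BK}, who deduced the critical exponents from it.

Bousquet-M\'elou and Schaeffer \cite{BMS} gave a combinatorial derivation of this solution. Albenque, M\'enard and Tokka \cite{AMT} later parametrized it by a series with nonnegative coefficients, and Duits, Hayford and Lee \cite{DHL} analyzed the matrix integral rigorously. For triangulations in zero field, enumerative and probabilistic results can be found in \cite{BBM,AMS,CT}.

The work closest to ours is that of Tokka \cite{Tokka}. Starting from \cite{AMT}, it establishes the asymptotics of the partition function of tetravalent maps in a weak field, and the four critical exponents. Most of the effort there goes into showing that the generating series has a single dominant singularity, and finding its type. This is done by computer algebra, with discriminants, Newton polygons, Sturm sequences, a perturbation around zero field, and a separate treatment of five exceptional temperatures.

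In this article we prove these results by hand, for every temperature and every field. The only result on maps that we quote is a formal identity from \cite{BMS}, which takes the place of the longer parametrization quoted in \cite{Tokka}.

\subsection*{Ising model on tetravalent planar maps}

Let $\kT_n$ be the set of rooted planar maps with $n$ vertices, all of degree $4$, in which each vertex has a spin $\oplus$ or $\ominus$ and the root vertex has spin $\oplus$. For $(\mathfrak m,\sigma)\in\kT_n$, let $\sigma_\oplus$ and $\sigma_\ominus$ count the spins of each sign, and let $m(\mathfrak m,\sigma)$ count the edges whose two ends have the same spin. For $\nu,c>0$, the partition function and its generating series are
\[
\kZ_n(\nu,c):=\sum_{(\mathfrak m,\sigma)\in\kT_n}\nu^{m(\mathfrak m,\sigma)}c^{\sigma_\oplus-\sigma_\ominus},
\qquad
\kZ(\nu,c,z):=\sum_{n\geq1}\kZ_n(\nu,c)z^n .
\]
The magnetic field is $\log c$, and the critical value of $\nu$ is $\nu_\star:=4$. Throughout the paper we write
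\[
a:=1-\nu^2,\qquad b:=c+c^{-1}-2\geq0,\qquad w:=3as,
\]
where $s$ is a complex variable. Up to a rescaling, the rational function of Boulatov and Kazakov is
\begin{equation}\label{eq:psi}
\psi:=\psi_0-bE,\qquad
\psi_0(s):=s-3as^3-\frac{3\nu^2s^2(2-w)}{(1-w)^2},\qquad
E(s):=\frac{3\nu^2s^2}{(1-w^2)^2}.
\end{equation}
We also set $N:=1+(c-c^{-1})E/\psi$, so that $N$ is the constant function $1$ when $c=1$.

\begin{theo}\label{theo:main}
Let $\nu>0$ and $c>0$. The function $\psi'$ has a smallest positive zero $\tau$, and the radius of convergence of $\kZ(\nu,c,\cdot)$ is $\mu=\mu_{\nu,c}:=\psi(\tau)$. As $n\to\infty$,
\[
\kZ_n(\nu,c)\sim
\begin{dcases}
\gimel(\nu_\star,1)\,\mu^{-n}\,n^{-7/3}&\text{if }(\nu,c)=(\nu_\star,1),\\
\gimel(\nu,c)\,\mu^{-n}\,n^{-5/2}&\text{otherwise.}
\end{dcases}
\]
The constants are positive, and are given in these two cases by
\[
\gimel(\nu_\star,1)=\frac{20^{1/3}}{3\,\Gamma(2/3)},\qquad
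\gimel(\nu,c)=\frac{N(\tau)}{\tau}\sqrt{\frac{2\mu}{\pi|\psi''(\tau)|}} .
\]
\end{theo}

This is Theorem 1 of \cite{Tokka} without the restriction that $c$ be close to $1$, an extension which is anticipated there.

The proof has three steps. First, $\kZ_n$ is expressed as a single coefficient of $N\cdot(s/\psi)^n$ (Lemma \ref{lemm:exact}). Second, we show that $|\psi_0(s)|\geq\psi_0(|s|)$ up to the first positive critical point of $\psi_0$, with equality only for $s\geq0$ (Lemma \ref{lemm:circle}). Third, since $E$ has nonnegative coefficients, the triangle inequality carries this bound over to $\psi$ (Lemma \ref{lemm:field}). The last two steps are the new part of the argument. They exclude all competing singularities at once, without locating any of them.

\subsection*{Critical exponents}

The free energy, the magnetization, the susceptibility and the spontaneous magnetization are respectively
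\[
\rF(\nu,c):=\lim_{n\to\infty}\tfrac1n\log\kZ_n(\nu,c),\quad
M:=c\partial_c\rF,\quad
\chi:=c\partial_cM,\quad
M_0(\nu):=\lim_{c\to1^+}M(\nu,c).
\]
The next four statements correspond to Theorems 2--5 of \cite{Tokka}. In order, they give $\alpha=-1$, $\beta=\frac12$, $\delta=5$ and $\gamma=2$.

\begin{theo}\label{theo:alpha}
For all $\nu,c>0$, one has $\rF(\nu,c)=-\log\mu_{\nu,c}$, and $\rF$ is real analytic on $\{c\neq1\}$. The function $\rF(\cdot,1)$ is of class $C^2$ on $(0,\infty)$ and analytic away from $\nu_\star$. At $\nu_\star$, its third derivative has a finite non-zero jump.
\end{theo}

\begin{theo}\label{theo:beta}
One has $M_0(\nu)=0$ for $\nu<\nu_\star$, and
\[
M_0(\nu)=\frac{3\nu\sqrt{\nu^2-16}}{3\nu^2-8}\qquad\text{for }\nu\geq\nu_\star .
\]
In particular, $M_0(\nu)\sim\frac{6\sqrt2}{5}\sqrt{\nu/4-1}$ as $\nu\to\nu_\star^+$.
\end{theo}

\begin{theo}\label{theo:delta}
As $c\to1^+$, one has $M(\nu_\star,c)\sim\frac65\,2^{3/5}\,(c-1)^{1/5}$.
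\end{theo}

The constant printed in \cite[Theorem 4]{Tokka} is $\frac35\,2^{3/5}$. The computation of Section \ref{sect:exponents} shows that it has to be doubled. The exponent is not affected.

\begin{theo}\label{theo:gamma}
For $\nu<\nu_\star$, one has
\[
\chi(\nu,1)=\frac{3\nu}{(2\sqrt\nu+1)(\sqrt\nu-2)^2},
\]
which is equivalent to $\frac{12}{5}(1-\nu/4)^{-2}$ as $\nu\to\nu_\star^-$. For $\nu\geq\nu_\star$ the zero-field susceptibility is infinite, in the sense that $\chi(\nu,c)\to+\infty$ as $c\to1$.
\end{theo}

\subsection*{Organization of the paper}

Section \ref{sect:prelim} contains the exact formula for $\kZ_n$. The function $\psi_0$ is studied in Section \ref{sect:zero}. In Section \ref{sect:field} we add the field and prove the five theorems.

\section{Preliminaries}\label{sect:prelim}

\subsection{Planar maps with spins: definitions and generating series}

Planar maps are connected multigraphs embedded in the sphere, up to orientation-preserving homeomorphism. They are rooted at an oriented edge, whose tail is the root vertex. An edge is \emph{frustrated} if its ends have different spins.

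Let $\kU_n$ be defined like $\kZ_n$, but with no condition on the spin of the root vertex. The weight of a map does not depend on its root. Hence, inside the sum $\kU_n$, a function of the root may be replaced by its average over the $4n$ oriented edges (count maps with two roots in two ways). Write $m=m(\mathfrak m,\sigma)$ and $j=\sigma_\oplus-\sigma_\ominus$. The proportion of oriented edges with tail $\oplus$ is $(n+j)/(2n)$, so
\begin{equation}\label{eq:ZU}
\kZ_n=\tfrac12\left(\kU_n+\tfrac1n\,c\partial_c\,\kU_n\right).
\end{equation}
The numbers of $\oplus\oplus$ edges and of $\ominus\ominus$ edges have sum $m$ and, by counting half-edges, difference $2j$. The proportion of $\oplus\oplus$ edges is therefore $(m+2j)/(4n)$, and
\begin{equation}\label{eq:plusplus}
\text{the maps with a $\oplus\oplus$ root edge contribute }\tfrac1{4n}\kD\,\kU_n\text{ to }\kU_n,
\quad\text{where }\kD:=\nu\partial_\nu+2c\partial_c .
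\end{equation}

We use two textbook results. The first is \emph{Lagrange inversion} \cite[Theorem 2.1.1]{Gessel}. If $\phi$ and $f$ are power series with $\phi(0)\neq0$, and $S(z)$ is the series solution of $S=z\phi(S)$, then
\begin{equation}\label{eq:Lagrange}
[z^{n+1}]f(S)=\frac{[s^n]f'\phi^{n+1}}{n+1},\qquad
\sum_{n\geq0}z^n[s^n]f\phi^n=\frac{f(S)}{1-z\phi'(S)}=f(S)\,\frac{zS'}{S}.
\end{equation}

The second is the \emph{transfer theorem} \cite[Theorems VI.1 and VI.3]{FS}. Let $h$ be analytic near each point of $\{|z|\leq\mu\}\setminus\{\mu\}$. Suppose that $h$ extends to a neighborhood of $\mu$ slit along $[\mu,\infty)$, in which $h(z)=(C+o(1))(1-z/\mu)^{-p}$ as $z\to\mu$, with $p>0$. Then $[z^n]h=(C+o(1))\,\mu^{-n}n^{p-1}/\Gamma(p)$.

\subsection{Planar maps with spins: Lagrangian parametrization}

A map is \emph{quasi-tetravalent} if its root vertex has degree $2$ and all its other vertices have degree $4$.

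\begin{theo}[{\cite[Proposition 2.1]{BMS}}]\label{theo:BMS}
Let $J$ be the generating series of quasi-tetravalent maps with spins whose root vertex has spin $\ominus$, with a weight $X$ (resp.\ $Y$) per vertex of degree $4$ and spin $\oplus$ (resp.\ $\ominus$), and a weight $1/\nu$ per frustrated edge. Put $x=X(\nu-1/\nu)^2$ and $y=Y(\nu-1/\nu)^2$, and let $P$ be the power series in $x,y$ defined by
\[
P=1+3xyP^3+\nu^2\,\frac{P(1+3xP)(1+3yP)}{(1-9xyP^2)^2}.
\]
Then
\[
\frac{J}{1-\nu^2}=xP^3+\frac{P(1+3xP-2xP^2-6xyP^3)}{1-9xyP^2}-\frac{\nu^2yP^3(1+3xP)^3}{(1-9xyP^2)^3}.
\]
\end{theo}

From now on $\phi(s):=s/\psi(s)$, and $S(z)$ is the series solution of $S=z\phi(S)$, that is, of $z=\psi(S)$.

\begin{lemm}\label{lemm:exact}
For all $n\geq1$ and $\nu,c>0$,
\[
\kU_n=\frac{4\,[s^n]\phi^n}{(n+1)(n+2)},\qquad
\kZ_n=\frac{2\,[s^n]N\phi^n}{(n+1)(n+2)} .
\]
\end{lemm}

The first formula is the free energy formula of \cite{BK} (see also \cite{DHL}), read coefficient by coefficient, and we do not claim it as new. We derive it from Theorem \ref{theo:BMS} in order to avoid matrix integrals. The idea of passing from quasi-tetravalent to tetravalent maps by an integration comes from \cite{BMS}.

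\begin{proof}
Since $c\partial_c\phi^n=n(N-1)\phi^n$, the second formula follows from the first and \eqref{eq:ZU}. Let $V_n$ be the right-hand side of the first formula. By \eqref{eq:psi}, the coefficient of $s^i$ in $1/\phi$ is a polynomial in $\nu$ and $c^{\pm1}$ of degree at most $2i$ in $\nu$. Hence $V_n$, like $\kU_n$, is such a polynomial of degree at most $2n$ in $\nu$, and we may treat $\nu$ and $c$ as indeterminates. We show that $\kU_n$ and $V_n$ solve the same differential equation. Set
\[
A:=\frac{1+cw}{1-w^2},\qquad B:=\frac{1+w/c}{1-w^2},\qquad g:=1-\frac{w^2}3-\nu^2AB .
\]
Then $A=1+cwB$ and $B=1+wA/c$. As $(1+cw)(1+w/c)=(1+w)^2+bw$, we also have $\phi=a/g$.

\smallskip
\emph{The equation.} Take $X=\nu^2cz$ and $Y=\nu^2z/c$ in Theorem \ref{theo:BMS}, and write $J_n=[z^n]J$. Erasing the root vertex turns a quasi-tetravalent map into a rooted tetravalent map, bijectively. This removes two frustrated edges if the new root edge is $\oplus\oplus$, and none otherwise. By \eqref{eq:plusplus} and $\kD a=-2\nu^2$,
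\begin{equation}\label{eq:ODE}
J_n=\kU_n+\frac{\nu^{-2}-1}{4n}\,\kD\,\kU_n=\frac{a^{2n+1}}{4n\nu^2}\,\kD\left(a^{-2n}\,\kU_n\right).
\end{equation}

\emph{Computation of $J_n$.} We have $x=a^2cz$ and $y=a^2z/c$. At $s=azP$ this gives $3xP=cw$ and $3yP=w/c$, and the equation for $P$ reads $Pg=1$, that is, $z=\psi(s)$. Thus $azP=S$, and Theorem \ref{theo:BMS} becomes
\[
z^2J=z\,sA+\frac{s^2K}{a}\quad\text{at }s=S,\qquad\text{where }K:=\frac{cw+2-2A}{3}-\nu^2\,\frac{wA^3}{3c}.
\]
We claim that $\frac{d}{dz}(z^2J)=2sA$ at $s=S$. With $z=sg/a$ and $\theta:=s\partial_s=w\partial_w$, this amounts to
\begin{equation}\label{eq:K}
(2+\theta)K=A\,\theta g-g\,\theta A .
\end{equation}
As functions of $w$, both sides of \eqref{eq:K} are affine in $\nu^2$. The coefficient of $\nu^2$ is $-A^2\theta(wA/c)$ on the left and $-A^2\theta B$ on the right, and these agree. For the remaining terms, three times the difference of the two sides is
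\[
3cw+4-4A+2w^2A+(1-w^2)\theta A .
\]
This is zero, because $(1-w^2)A=1+cw$ and hence $(1-w^2)\theta A=cw+2w^2A$. The claim is proved, and \eqref{eq:Lagrange} gives
\begin{equation}\label{eq:Jn}
J_n=\frac{2\,[s^n]H\phi^{n+1}}{(n+1)(n+2)},\qquad H:=\partial_s(sA)=\frac{1+2cw+w^2}{(1-w^2)^2}.
\end{equation}

\emph{Identification.} At fixed $w$ we have $\kD g=-2\nu^2H$. Since $[s^n]\phi^n=3^na^{2n}[w^n]g^{-n}$,
\[
\frac{a^{2n+1}}{4n\nu^2}\,\kD\left(a^{-2n}[s^n]\phi^n\right)=\frac{3^na^{2n+1}}{2}\,[w^n]Hg^{-n-1}=\frac12\,[s^n]H\phi^{n+1}.
\]
Comparing with \eqref{eq:ODE} and \eqref{eq:Jn}, we get $\kD\big(a^{-2n}(\kU_n-V_n)\big)=0$. So the coefficient of $c^j$ in $\kU_n-V_n$ is a constant multiple of $\nu^{-2j}(1-\nu^2)^{2n}$. It is also a polynomial in $\nu$ of degree at most $2n$, and therefore it vanishes.
\end{proof}

\section{Ising model without external magnetic field: \texorpdfstring{$c=1$}{c=1}}\label{sect:zero}

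In this section we study $\psi_0$, first on the real line and then on circles. For $\nu\neq1$, Equation \eqref{eq:psi} can be written
\begin{equation}\label{eq:w}
3a^2\psi_0=w-\frac{w^3}3-\frac{\nu^2w}{(1-w)^2},\qquad 3a^2E=\frac{\nu^2w^2}{(1-w^2)^2},
\end{equation}
so that
\begin{equation}\label{eq:deriv}
\psi_0'(s)=\frac{1+w}{-a}\left(\frac{\nu^2}{(1-w)^3}-(1-w)\right).
\end{equation}
For $\nu=1$, we simply have $\psi_0(s)=s-6s^2$. We define $\tau_0$ and $\mu_0$ by
\begin{equation}\label{eq:tau0}
\begin{aligned}
\tau_0&:=\frac1{3(1+\sqrt\nu)(1+\nu)},&\qquad \mu_0&:=2(1+2\sqrt\nu)\,\tau_0^2&\qquad&\text{if }\nu\leq4,\\
\tau_0&:=\frac1{3(\nu^2-1)},& \mu_0&:=\frac{3\nu^2-8}{36(\nu^2-1)^2}&&\text{if }\nu\geq4.
\end{aligned}
\end{equation}
At $s=\tau_0$ we have $w=\max(1-\sqrt\nu,-1)$, and substitution gives $\psi_0'(\tau_0)=0$ and $\psi_0(\tau_0)=\mu_0$. Note that $|w|<1$ whenever $|s|<\tau_0$.

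When $\nu\leq1$ we have $a\geq0$, and \eqref{eq:psi} shows that, for $|s|\leq\tau_0$,
\begin{equation}\label{eq:anti}
\frac{\psi_0(s)}s=1-\sum_{i\geq1}p_is^i\qquad\text{with }p_i\geq0\text{ and }p_1=6\nu^2>0 .
\end{equation}
When $\nu>1$ we use the variable $t:=-w=3(\nu^2-1)s$, for which $|s|\leq\tau_0$ means $|t|\leq\min(1,\sqrt\nu-1)$.

\begin{lemm}\label{lemm:real}
For every $\nu>0$, one has $\psi_0''<0$ on $[0,\tau_0)$. If $\nu\neq4$, then also $\psi_0''(\tau_0)<0$. If $\nu=4$, then $1-\psi_0(s)/\mu_0\sim\frac25(1-s/\tau_0)^3$ as $s\to\tau_0$.
\end{lemm}

\begin{proof}
For $\nu\leq1$, this follows from \eqref{eq:anti}. For $\nu>1$, Equation \eqref{eq:deriv} expresses $(\nu^2-1)\psi_0'$ as the product of $1-t$ and $\nu^2(1+t)^{-3}-(1+t)$. Both factors have a negative derivative and are positive for $0\leq s<\tau_0$. They vanish together at $\tau_0$ only if $\nu=4$. In that case $t=s/\tau_0$, and the product, which equals $\partial_t(3a^2\psi_0)$, is equivalent to $4(1-t)^2$ as $t\to1$. Thus $3a^2(\mu_0-\psi_0)\sim\frac43(1-t)^3$, while $3a^2\mu_0=\frac{10}3$.
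\end{proof}

The following inequality is the heart of the proof. By convention $|\psi_0|=\infty$ at a pole.

\begin{lemm}\label{lemm:circle}
Let $\nu>0$. If $|s|\leq\tau_0$ and $s\neq|s|$, then $|\psi_0(s)|>\psi_0(|s|)$.
\end{lemm}

\begin{proof}
For $\nu\leq1$, Equation \eqref{eq:anti} gives $\operatorname{Re}(\psi_0(s)/s)>\psi_0(|s|)/|s|$. For $\nu>1$, we have
\[
(\nu^2-1)\,\frac{\psi_0(s)}s=\frac{\nu^2}{(1+t)^2}-\left(1-\frac{t^2}3\right).
\]
We may assume $t\neq-1$. Write $t=re^{i\omega}$ and $d=1-\cos\omega>0$, and recall that $0<r\leq1$ and $(1+r)^4\leq\nu^2$. We compare the modulus of each term with its value at $t=r$. Since $|1+t|^2=(1+r)^2-2rd$, the first term gains more than $2rd$:
\[
\frac{\nu^2}{|1+t|^2}-\frac{\nu^2}{(1+r)^2}=\frac{2rd\,\nu^2}{|1+t|^2(1+r)^2}>2rd .
\]
Since $1-r^2/3\geq2/3$ and $r^2\sin^2\omega\leq2rd$, the second term gains at most $2rd$:
\[
\left|1-\frac{t^2}3\right|^2=\left(1-\frac{r^2}3\right)^2+\frac43\,r^2\sin^2\omega\leq\left(1-\frac{r^2}3+2rd\right)^2 .
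\]
The triangle inequality concludes the proof.
\end{proof}

\section{Ising model with external magnetic field: all \texorpdfstring{$c>0$}{c>0}}\label{sect:field}

\subsection{Enumerative results and asymptotic behavior}

The field enters $\psi$ only through the term $-bE$. The Taylor series of $E$ has nonnegative coefficients for every $\nu$, because $E(s)/s^2$ is a series in $w^2=9a^2s^2$ with positive coefficients. It converges for $|s|<\tau_0$.

\begin{lemm}\label{lemm:field}
Let $\nu,c>0$. The function $\psi'$ has a smallest positive zero $\tau$. It equals $\tau_0$ if $c=1$, and it is the only zero of $\psi'$ in $(0,\tau_0)$ if $c\neq1$. With $\mu=\psi(\tau)$, the following hold.
\begin{enumerate}
\item[(i)] As $s\to\tau$, one has $1-\psi(s)/\mu\sim\kappa(1-s/\tau)^k$. Here $k=3$ and $\kappa=\frac25$ if $(\nu,c)=(4,1)$, while $k=2$ and $\kappa=-\tau^2\psi''(\tau)/(2\mu)>0$ otherwise.
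\item[(ii)] For $0<|s|\leq\tau$, one has $|\psi(s)|\geq\psi(|s|)>0$, and the first inequality is strict if $s\neq|s|$.
\item[(iii)] For fixed $\nu$, one has $\tau\to\tau_0$ as $c\to1$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $c=1$, apply Lemmas \ref{lemm:real} and \ref{lemm:circle}. Let $c\neq1$, so that $b>0$. On $[0,\tau_0)$ we have $\psi''\leq\psi_0''<0$. Moreover $\psi'(0)=1$, and $\psi'(s)\leq\psi_0'(s)-6\nu^2bs$ is negative for $s$ close to $\tau_0$. This gives the existence and uniqueness of $\tau$ in $(0,\tau_0)$, the positivity of $\psi$ on $(0,\tau]$, and (i). If $|s|\leq\tau$ and $s\neq|s|$, then by Lemma \ref{lemm:circle}
\[
|\psi(s)|\geq|\psi_0(s)|-bE(|s|)>\psi_0(|s|)-bE(|s|)=\psi(|s|),
\]
which is (ii). Finally, for fixed $s\in(0,\tau_0)$ we have $\psi'(s)\to\psi_0'(s)>0$ as $c\to1$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Lemma \ref{lemm:field}(ii), the function $\psi(s)/s$ has no zero in the disk $|s|\leq\tau$. So $\phi$ is analytic in this closed disk, and so is $N$, since either $N=1$ or $\tau<\tau_0$. On the circle $|s|=\tau$, we have $|\phi(s)|<\phi(\tau)=\tau/\mu$ except at $s=\tau$.

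Let $\Omega=\{|z|\leq\mu\}\setminus\{\mu\}$. For $z\in\Omega$, the function $s-z\phi(s)$ does not vanish on the circle $|s|=\tau$: it equals $\tau(1-z/\mu)$ at $s=\tau$, and $|z\phi(s)|<\tau$ elsewhere. By the argument principle, its number of zeros in $|s|<\tau$ is constant on the connected set $\Omega$. Taking $z=0$, we see that there is exactly one zero, and that it is simple. This zero is the analytic continuation of $S$. Hence $S$ is analytic near each point of $\Omega$, with $|S|<\tau$ and $1-z\phi'(S)\neq0$. On $[0,\mu)$, it is the inverse of the increasing function $\psi\colon[0,\tau)\to[0,\mu)$.

By Lemma \ref{lemm:field}(i), we can write $1-\psi/\mu=\kappa\eta^k$ near $\tau$, where $\eta(s)\sim1-s/\tau$ is analytic and locally invertible. For real $z<\mu$ close to $\mu$, it follows that
\[
S(z)=\eta^{-1}\left(\kappa^{-1/k}(1-z/\mu)^{1/k}\right).
\]
This formula extends $S$ to a slit neighborhood of $\mu$, in which
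\[
S(z)\to\tau\quad\text{and}\quad\frac{zS'(z)}{S(z)}\sim\frac{(1-z/\mu)^{1/k-1}}{k\,\kappa^{1/k}}\qquad\text{as }z\to\mu .
\]
The transfer theorem therefore applies to the second identity of \eqref{eq:Lagrange}. For $f=N$ and for $f=1$, it gives
\begin{equation}\label{eq:asympt}
[s^n]f\phi^n=\frac{f(\tau)+o(1)}{k\,\kappa^{1/k}\,\Gamma(1-1/k)}\;\mu^{-n}\,n^{-1/k}.
\end{equation}

It remains to check that $N(\tau)>0$. By \eqref{eq:asympt} and Lemma \ref{lemm:exact}, we have $\kZ_n/\kU_n\to N(\tau)/2$. Flipping the spin of the root vertex changes the weight of a map by a factor at most $C=\max(\nu,1/\nu)^4\max(c,1/c)^2$, so $\kZ_n/\kU_n\geq1/(1+C)$. Thus $N(\tau)>0$, and Lemma \ref{lemm:exact} yields
\[
\kZ_n\sim\frac{2N(\tau)}{k\,\kappa^{1/k}\,\Gamma(1-1/k)}\;\mu^{-n}\,n^{-2-1/k}.
\]
In particular $\mu$ is the radius of convergence. Inserting the values of $k$ and $\kappa$ completes the proof.
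\end{proof}

\subsection{Critical exponents}\label{sect:exponents}

As in \cite{BK}, the exponents are read from the equation $\psi'(\tau)=0$ near $c=1$.

\begin{proof}[Proof of Theorem \ref{theo:alpha}]
Theorem \ref{theo:main} gives $\rF=-\log\mu$. For $c\neq1$, the point $\tau$ is the only zero of $\psi'$ in $(0,\tau_0)$, and it is simple. By the implicit function theorem, $\tau$ and $\mu$ are analytic in $(\nu,c)$. For $c=1$, we have $\mu=\mu_0$. The two expressions of $\mu_0$ in \eqref{eq:tau0} are analytic and positive on their ranges and near $\nu=4$. The second minus the first is
\[
\frac{(\sqrt\nu-2)^3(3\sqrt\nu+2)}{36(\nu^2-1)^2},
\]
which has a zero of order exactly three at $\nu=4$. The same is then true of the difference of their logarithms.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo:beta}, \ref{theo:delta} and \ref{theo:gamma}]
Differentiating $\mu=\psi(\tau)$ and using $\psi'(\tau)=0$, we get for $c\neq1$
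\begin{equation}\label{eq:M}
M(\nu,c)=(c-c^{-1})\,\frac{E(\tau)}{\mu}.
\end{equation}

\emph{The case $\nu<4$.} At $s=\tau_0$ we have $1-w^2=\sqrt\nu(2-\sqrt\nu)>0$, so $\psi$ is analytic in $(s,c)$ near $(\tau_0,1)$. By Lemma \ref{lemm:field}(iii), the inequality $\psi_0''(\tau_0)<0$ and the implicit function theorem, $\tau$ is analytic at $c=1$, and \eqref{eq:M} holds there too. Hence $M_0(\nu)=0$ and
\[
\chi(\nu,1)=\frac{2E(\tau_0)}{\mu_0}=\frac{6\nu\tau_0^2}{(2-\sqrt\nu)^2\mu_0}=\frac{3\nu}{(1+2\sqrt\nu)(2-\sqrt\nu)^2}.
\]

\emph{The case $\nu\geq4$.} Let $c\neq1$ and put $t=\tau/\tau_0=1-\eps$, so that $w=-t$ at $s=\tau$. By Lemma \ref{lemm:field}, $\eps\to0^+$ as $c\to1$. By \eqref{eq:w} and \eqref{eq:deriv}, the equation $\psi_0'(\tau)=bE'(\tau)$ reads
\begin{equation}\label{eq:b}
b=\frac{\eps^4R}{2\nu^2\,t(1+t^2)},\qquad R:=\nu^2-(1+t)^4=\nu^2-16+32\eps+O(\eps^2).
\end{equation}
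Thus $b=O(\eps^4)$, while $E(\tau)$ is of exact order $\eps^{-2}$. As $\psi_0'(\tau_0)=0$, we obtain $\mu=\mu_0+O(\eps^2)$. We now square \eqref{eq:M}, use $(c-c^{-1})^2=b(b+4)$, and substitute \eqref{eq:b} for the first factor $b$:
\[
M^2=\frac{(b+4)\,\nu^2R}{2\,(3a^2\mu)^2\,(t+t^{-1})(t+t^{-1}+2)^2}.
\]
Since $t+t^{-1}=2+O(\eps^2)$ and $3a^2\mu_0=(3\nu^2-8)/12$, this gives
\begin{equation}\label{eq:M2}
M^2=\frac{9\nu^2}{(3\nu^2-8)^2}\left(\nu^2-16+32\eps+O(\eps^2)\right).
\end{equation}

The three remaining claims follow from \eqref{eq:b} and \eqref{eq:M2}. First, $M>0$ for $c>1$ by \eqref{eq:M}, and letting $\eps\to0$ gives the formula for $M_0(\nu)$.

Second, at $\nu=4$ we have $b\sim\eps^5/2$ and $M^2\sim\frac{72}{25}\eps$. Since $b\sim(c-1)^2$, we get, as $c\to1^+$,
\[
M(4,c)\sim\frac{6\sqrt2}5\left(2(c-1)^2\right)^{1/10}=\frac65\,2^{3/5}(c-1)^{1/5}.
\]

Third, $b$, $\mu$ and $M^2$ are rational functions of $\eps$, so their expansions can be differentiated. By \eqref{eq:M},
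\[
\chi=(c-c^{-1})\frac{dM}{db}=\frac{\mu}{2E(\tau)}\cdot\frac{d(M^2)/d\eps}{db/d\eps}.
\]
The first factor is positive of exact order $\eps^2$, the derivative of $M^2$ has a positive limit, and $0<db/d\eps=O(\eps^3)$ for small $\eps$. Hence $\chi(\nu,c)\to+\infty$ as $c\to1$.

The equivalents of $M_0(\nu)$ and $\chi(\nu,1)$ near $\nu_\star$ are immediate from their explicit expressions.
\end{proof}

Finally, $\frac1n\log\kZ_n$ is a convex function of $\log c$. Therefore the finite volume magnetization $\frac1n\,c\partial_c\log\kZ_n$ converges to $M$ wherever $M$ exists, and in particular for all $c\neq1$.

\end{document}
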